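\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand\>{\rangle}
\newcommand\<{\langle}
\newcommand\EE{\mathbb{E}}
\newcommand\RR{\mathbb{R}}
\newcommand\HH{\mathcal{H}}
\newcommand\LL{\mathcal{L}}
\newcommand\MM{\mathcal{M}}
\newcommand\cG{\mathcal{G}}
\newcommand\cN{\mathcal{N}}
\newcommand\dd{\mathbf{d}}
\newcommand\ev{\mathscr{E}}
\newcommand\ve{\varepsilon}
\newcommand\bmu{{\bar\mu}}
\newcommand\hmu{{\widehat\mu}}
\newcommand\Emu{E_\mu}
\newcommand\Cmu{C_\mu}
\newcommand\Rmu{\overline{\RR_+\mu}}
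\DeclareMathOperator*\argmin{argmin}
\DeclareMathOperator\CAT{CAT}
\DeclareMathOperator\Cov{Cov}
\DeclareMathOperator\hull{hull}
\DeclareMathOperator\supp{supp}

\begin{document}

\title[A short proof of the stratified central limit theorem]
{A short proof of the central limit theorem\\
for Fr\'echet means on stratified spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The central limit theorem (CLT) of Mattingly, Miller, and Tran for
Fr\'echet means on smoothly stratified $\CAT(\kappa)$ spaces is given
a short proof that uses none of their results.  Finitely many
applications of the spherical law of cosines produce a tangential
collapse, together with an inequality that reduces the theorem to the
CLT in~$\RR^m$.  Shadows, chaining, and the CLT for random tangent
fields are not needed.  Counterexamples show that two definitions
behind the original statement have to be corrected: one axiom for
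tangential collapse must be restricted, and amenability must include
the uniformity that the original proof draws from it.  For the
collapse constructed here, the immured hypothesis is unnecessary.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Overview}

On a manifold, rescaled Fr\'echet means of large samples are
asymptotically Gaussian under suitable regularity hypotheses
\cite{BP05}.  At a singular point they need not be, as was found for
open books \cite{HHL13}, planar cones \cite{HMMN15}, and orthant
spaces \cite{BL18}.  Mattingly, Miller, and Tran \cite{MMTd} placed
these cases in one theorem: the limit is the image of a Euclidean
Gaussian under a \emph{distortion map} into the tangent cone.  Their
proof rests on three earlier papers, which treat shadows \cite{MMTa},
tangential collapse \cite{MMTb}, and a functional CLT proved by
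chaining \cite{MMTc}.  It then compares several auxiliary sequences of
minimizers.  It appears to be the only proof so far in this
generality.  Related work includes a CLT for directional derivatives
of the Fr\'echet function \cite{LTH23} and finite-sample error bounds
\cite{BBS26}, which concern other aspects of the problem.

The purpose here is to prove the theorem, including the existence of
tangential collapse, from standard facts about $\CAT(\kappa)$ spaces.

\subsection*{Methods}

The proof has three steps.
\begin{enumerate}
\item
\emph{Split the tangent cone.}  Each tangent vector $V$ is assigned a
Euclidean part~$\LL V$ and a residual part~$V^\perp$ in another cone,
so that
$$
  \<W,V\> \leq \LL W \cdot \LL V + \<W^\perp,V^\perp\>.
$$
The construction is the d\'evissage of \cite{MMTb} written in
coordinates.  Its ancestors are the folding maps of
\cite{HHL13,HMMN15} and the limits of logarithm maps in \cite{BL18}.
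The saving comes from tracking only this inequality.  Integration
forces equality wherever equality is needed, so there is no need to
determine where $\LL$ is an isometry.

\item
\emph{Bound the residual part.}  A sum of $n$ residual terms is at
most $O_P(\sqrt n)\|V^\perp\|$, simultaneously for all~$V$.  This
follows from Sturm's second moment argument for inductive means
\cite[Theorem~4.7]{Stu03}, and it replaces chaining.

\item
\emph{Pass to the limit in the minimizers.}  One compactness argument
gives the rate, the confinement, and the limit, both for sample means
and for escape vectors.  It is in the tradition of estimation on cones
\cite{Che54,Gey94}.
\end{enumerate}

\subsection*{Outline}

Section~\ref{s:core} states the theorem and compares it with the
original.  Sections~\ref{s:prereqs} and~\ref{s:measures} give the
background and hypotheses.  Collapse is constructed in
Section~\ref{s:collapse}, escape in Section~\ref{s:escape}, and the
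CLT is deduced in Section~\ref{s:CLT}.

\section{Core ideas}\label{s:core}

\subsection{Linear setting}

A measure~$\mu$ on a metric space $(\MM,\dd)$ has \emph{Fr\'echet
function} $F = \int \rho_w\,\mu(dw)$, where $\rho_w =
\frac12\dd(w,\cdot\,)^2$, and \emph{Fr\'echet mean} $\bmu = \argmin
F$.  Let $x_1,x_2,\ldots \sim \mu$ be independent, and let $\bmu_n$ be
any measurable choice of minimizer of $F_n = \frac1n\sum_{i=1}^n
\rho_{x_i}$.  When $\MM = \RR^m$ and $\bmu = 0$, the vector $\sqrt
n\,\bmu_n$ minimizes $\frac12\|U\|^2 - N_n \cdot U$, where $N_n =
n^{-1/2}\sum_i x_i$ is asymptotically Gaussian.

\subsection{Stratified setting}

The same description survives at a singular point.  The quadratic term
becomes the second-order term~$\Lambda$ of~$F$.  The linear term
becomes $N_n \cdot \LL U$ for a map~$\LL$ from the tangent cone
to~$\RR^m$.  The minimum is taken over the cone~$\Emu$ on which the
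derivative of~$F$ vanishes.  The terms in the following statement are
defined in Sections~\ref{s:prereqs}--\ref{s:escape}.

\begin{theorem}\label{t:main}
Fix a localized amenable probability measure~$\mu$ on a smoothly
stratified metric space~$\MM$.
\begin{enumerate}
\item
The measure $\mu$ has a tangential collapse, and indeed a full one.
\item
Let $\LL$ be any tangential collapse, and assume that $\mu$ is immured
or that $\LL$ is full.  Then the distortion map $\HH$ is well defined
and continuous, and
$$
  \sqrt n \log_\bmu \bmu_n \overset{d}\longrightarrow \HH_\sharp\cN(0,\Sigma),
  \quad\text{where }
  \Sigma = \Cov\bigl((\LL\circ\log_\bmu)_\sharp\mu\bigr).
$$
\end{enumerate}
\end{theorem}

\subsection{Comparison with the original statement}

Theorem~\ref{t:main} is the main result of \cite{MMTd} (Theorem~1
there, restated as Theorem~6.21), with an added case in which $\mu$
need not be immured.  The statement in \cite{MMTd} is false if its
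definitions are read literally, for two separate reasons, and both are
repaired here.
\begin{itemize}
\item
A collapse is required there to preserve the inner products of
fluctuating vectors with \emph{all} tangent vectors.  On a tripod
there may be no such map (Example~\ref{e:tripod}).  Here ``all'' is
restricted to the closed cone over the support of the measure, which
is the only set on which $\Sigma$ and~$\HH$ involve~$\LL$.  This
enlarges the class of collapses, so part~(2) covers every collapse in
the original sense.

\item
Amenability is defined there by second derivatives at the single
point~$\bmu$, one direction at a time.  Under that condition $\HH$
need not exist, even on a circle (Example~\ref{e:circle}).
Definition~\ref{d:amenable} adds the uniformity and strong convexity
that the proof in \cite{MMTd} uses (Remark~\ref{r:amenable}).  Nothing
is claimed for measures that meet only the literal condition.
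\end{itemize}
The other three forms of the CLT in \cite{MMTd} are derived in
Section~\ref{b:other}.

\section{Geometric and probabilistic prerequisites}\label{s:prereqs}

\subsection{\texorpdfstring{$\CAT(\kappa)$}{CAT(k)} background}

\begin{defn}
Fix a complete $\CAT(1)$ space~$\Theta$, possibly empty, whose
metric~$\angle$ is at most~$\pi$.  The \emph{cone} over~$\Theta$
consists of an apex~$0$ and the vectors $r\theta$ for $r > 0$ and
$\theta \in \Theta$, with
$$
  \|r\theta\| = r,\qquad
  \<r\theta,s\eta\> = rs\cos\angle(\theta,\eta),\qquad
  \dd(V,W)^2 = \|V\|^2 + \|W\|^2 - 2\<V,W\>.
$$
A map on a cone is \emph{homogeneous} if it commutes with nonnegative
scalars.  The completed space of directions at a point~$p$ of a
$\CAT(\kappa)$ space~$X$ is written $S_pX$, and the cone over it is
the \emph{tangent cone} $T_pX$.
\end{defn}

There is no loss in assuming $\kappa > 0$.  The following published
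facts are used.

\begin{prop}\label{p:facts}
Fix a complete $\CAT(\kappa)$ space~$X$ and a point $p \in X$.
\begin{enumerate}
\item\label{i:cone}
$S_pX$ is $\CAT(1)$, and cones are $\CAT(0)$ \cite[II.3.19,
II.3.14]{BH99}.  Thus vectors $A,B$ in a cone have a unique
midpoint~$M$, which is continuous in $(A,B)$, and for all~$V$,
\begin{equation}\label{eq:mid}
  \dd(V,M)^2 \leq \tfrac12\dd(V,A)^2 + \tfrac12\dd(V,B)^2 - \tfrac14\dd(A,B)^2.
\end{equation}
\item\label{i:angle}
In a triangle $pxy$ of perimeter less than $2\pi/\sqrt\kappa$, the
comparison angle at~$p$ does not increase as $x$ and~$y$ slide along
their sides toward~$p$, and its limit is the angle $\angle_p(x,y)$
\cite[II.3.1]{BH99}.
\item\label{i:variation}
If $0 < \dd(p,w) < \pi/\sqrt\kappa$ and $\gamma$ is a unit-speed
geodesic from~$p$, then $\dd(w,\gamma(s))$ has right derivative
$-\cos\angle_p(w,\gamma)$ at $s = 0$ \cite[II.3.6]{BH99}.
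\item\label{i:kleiner}
Let $X_0 = X$ and $X_{j+1} = S_{p_j}X_j$ for points $p_j \in X_j$.  If
$X_m$ is nonempty, then $X$ has a compact subset of topological
dimension at least~$m$ \cite[Theorem~A]{Kle99}.
\end{enumerate}
\end{prop}

\subsection{Smoothly stratified spaces}

Only the following features of a \emph{smoothly stratified metric
space}~$\MM$ \cite[Definition~2.12]{MMTd} are needed.
\begin{itemize}
\item
$\MM$ is a complete, geodesic, locally compact $\CAT(\kappa)$ space.
Hence its closed balls are compact.
\item
$\MM$ is a finite union of locally closed manifolds, of dimension at
most~$d$, say.  Hence its compact subsets have dimension at most~$d$,
by the sum theorem \cite[Chapter~III]{HW41}.
\item
$\MM$ has a local exponential map at~$\bmu$.  To spell this out, write
$T = T_\bmu\MM$ and $S = S_\bmu\MM$.  If a unique geodesic joins
$\bmu$ to~$x$, then $\log x = \log_\bmu x \in T$ is its direction
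scaled by $\dd(\bmu,x)$.  For some $0 < \ve < \pi/(2\sqrt\kappa)$,
this map is a homeomorphism between the closed $\ve$-balls about
$\bmu$ and~$0$ (cf.~\cite[Remark~6.25]{MMTd}), with inverse~$\exp$.
Hence $S$ is compact.
\end{itemize}

\begin{lemma}\label{l:local}
The logarithm and exponential satisfy the following.
\begin{enumerate}
\item
$\dd(\log x,\log y) \leq (1 + o(1))\,\dd(x,y)$ as $x,y \to \bmu$, and
$\frac1t\dd(\exp tU,\exp tV) \to \dd(U,V)$ as $t \to 0$.
\item
If $\dd(w,\bmu) \leq \ve$, then $\rho_w(x) = \rho_w(\bmu) - \<\log
w,\log x\> + o(\|\log x\|)$ as $x \to \bmu$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part~(1) holds on the model sphere, and
Proposition~\ref{p:facts}(\ref{i:angle}) transfers it to~$\MM$.  The
same comparison gives a constant~$b$ with $\dd(\exp t\theta,\exp
t\eta) \leq bt\,\dd(\exp\ve\theta,\exp\ve\eta)$ for $\theta,\eta \in
S$ and $t \leq \ve$.  Since $\rho_w$ is locally Lipschitz, the
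functions $\theta \mapsto \frac1t(\rho_w(\exp t\theta) -
\rho_w(\bmu))$ are therefore equicontinuous on~$S$.  They converge to
$-\<\log w,\theta\>$ pointwise by
Proposition~\ref{p:facts}(\ref{i:variation}), and hence uniformly.
\end{proof}

\subsection{Sums in cones}

For vectors $A,B$ in a cone, let $A \oplus B$ be twice their midpoint.
This operation and the next lemma are standard; see \cite{DGPS21}.

\begin{lemma}\label{l:sum}
For all $A,B,V$ in a cone,
$$
  \<A,V\> + \<B,V\> \leq \<A \oplus B,V\>
  \quad\text{and}\quad
  \|A \oplus B\|^2 \leq \|A\|^2 + \|B\|^2 + 2\<A,B\>.
$$
\end{lemma}
\begin{proof}
Replace $V$ by $rV$ in~\eqref{eq:mid} and expand, so that the terms
in~$r^2$ cancel.  Letting $r \to \infty$ gives the first inequality,
and setting $r = 0$ gives the second.
\end{proof}

\begin{lemma}\label{l:random-sum}
Fix independent, identically distributed vectors $Z_1,\dots,Z_n$ with
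values in a separable subset of a cone.  Assume $\EE\|Z_1\|^2 <
\infty$ and $\EE\<Z_1,V\> \leq 0$ for all~$V$.  Then there is a random
variable $K \geq 0$ with $\EE K^2 \leq \EE\|Z_1\|^2$ such that
$$
  \frac1{\sqrt n}\sum_{i=1}^n \<Z_i,V\> \leq K\|V\| \quad\text{for all } V.
$$
\end{lemma}
\begin{proof}
Set $A_0 = 0$ and $A_i = A_{i-1} \oplus Z_i$.  Lemma~\ref{l:sum} gives
$\sum_i\<Z_i,V\> \leq \<A_n,V\> \leq \|A_n\|\|V\|$.  Independence
gives $\EE\<A_{i-1},Z_i\> \leq 0$, so the same lemma gives
$\EE\|A_i\|^2 \leq \EE\|A_{i-1}\|^2 + \EE\|Z_1\|^2$.  Take $K =
\|A_n\|/\sqrt n$.
\end{proof}

\section{Hypotheses on the population measure}\label{s:measures}

\subsection{Localized and immured measures}

\begin{defn}
A probability measure $\mu$ on~$\MM$ is \emph{localized} if $F$ is
finite, has a unique minimizer~$\bmu$, and is convex near~$\bmu$, and
if $\log w$ is defined for $\mu$-almost all~$w$.  In that case set
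$\hmu = \log_\sharp\mu$ and
$$
  D(V) = -\int_T \<W,V\>\,\hmu(dW).
$$
Let $\Rmu$ be the closure of the set of nonnegative multiples of
vectors in $\supp\hmu$, and let $\hull\mu$ be the smallest closed
convex subcone of~$T$ containing $\supp\hmu$.  The \emph{escape cone}
and the \emph{fluctuating cone} are
$$
  \Emu = \{V \in T \mid D(V) = 0\}
  \quad\text{and}\quad
  \Cmu = \Emu \cap \hull\mu.
$$
The measure $\mu$ is \emph{immured} if $\log\bar\nu \in \hull\mu$ for
every finitely supported measure~$\nu$ on $\supp\mu$ whose
mean~$\bar\nu$ lies in some fixed neighborhood of~$\bmu$.
\end{defn}

Taking hulls to be closed agrees with their use in \cite[Example~3.10
and Lemma~4.40]{MMTd}, where limits of points of the hull are placed
in the hull.

\subsection{Amenable measures}

\begin{defn}\label{d:amenable}
For $0 < t \leq \ve$, define continuous functions on~$S$ by
$$
  q_{w,t}(\theta)
  = t^{-2}\bigl(\rho_w(\exp t\theta) - \rho_w(\bmu) + t\<\log w,\theta\>\bigr).
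$$
A localized measure~$\mu$ is \emph{amenable} if, for $\ve$ small
enough,
\begin{enumerate}
\item\label{i:limit}
for $\mu$-almost all~$w$, the function $q_{w,t}$ has a uniform limit
$\frac12\lambda_w$ as $t \to 0$;
\item\label{i:dominated}
$\sup_t\|q_{w,t}\|_\infty$ is a $\mu$-integrable function of~$w$; and
\item\label{i:convex}
there is $c > 0$ such that $F(z) \leq \frac12F(x) + \frac12F(y) -
c\,\dd(x,y)^2$ whenever $z$ is the midpoint of points $x,y$ within
distance~$\ve$ of~$\bmu$.
\end{enumerate}
In that case set $\Lambda(r\theta) = \frac12 r^2 \int
\lambda_w(\theta)\,\mu(dw)$, which is continuous on~$T$.
\end{defn}

\begin{remark}\label{r:amenable}
The literal wording of \cite[Definition~3.2]{MMTd} asks for the limit
in~(\ref{i:limit}) one direction at a time, and it dominates only that
limit.  However, all three conditions are used in that paper.  The
proof of its Lemma~4.14 uses~(\ref{i:dominated}), along with
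equicontinuity of the~$q_{w,t}$, which gives~(\ref{i:limit}).  Its
Lemma~3.6 rests on uniform convexity of~$F$, and its Example~3.8
declares a measure not amenable because strong convexity fails.
Condition~(\ref{i:convex}) is automatic when $\MM$ is $\CAT(0)$, by
the midpoint inequality~\eqref{eq:mid}, which holds in any such space.
\end{remark}

\begin{example}\label{e:circle}
The literal wording does not suffice.  Let $\MM = \RR/2\pi\mathbb{Z}$,
and let $\varphi$ be one of
$$
  \varphi(s) = \tfrac12 s^2
  \quad\text{or}\quad
  \varphi(s) = \tfrac16 s(4 + \sin\ln s),
$$
so that $0 < \varphi' < 1$ on $(0,1)$.  Give $\mu$ the density $(1 -
\varphi'(s))/2\pi$ at the points $\pm(\pi - s)$ for $0 < s < 1$, and
put the remaining mass at~$0$.  Then $F$ is even, and for $0 < x <
\pi$,
$$
  F'(x) = x - 2\pi\,\mu\bigl((-\pi,x - \pi)\bigr).
$$
This is positive, and it equals $\varphi(x)$ for $x \leq 1$.  Hence
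$\mu$ is localized with $\bmu = 0$.  It is immured because $\hull\mu =
\RR$.  It is literally amenable because $\rho_w''(0) = 1$ for all $w
\neq \pi$.

For small $r,t > 0$, the mean $y_t$ of $\mu + t\delta_r$ solves
$\varphi(y_t) = t(r - y_t)$, so $y_t/t = (r - y_t)\,y_t/\varphi(y_t)$.
As $t \to 0$ this tends to~$\infty$ for the first~$\varphi$.  It
oscillates for the second, even though $F$ is then strongly convex
near~$0$.  In both cases the escape vector
(Definition~\ref{d:escape}) does not exist, and so neither does~$\HH$.
The influence of mass near the antipode is known from \cite{HH15}.
\end{example}

From here on $\mu$ is localized and amenable.  Write $X_i = \log x_i$
and $D_n(V) = -\frac1n\sum_{i=1}^n\<X_i,V\>$.

\begin{lemma}[Taylor expansion]\label{l:taylor}
As $y \to \bmu$,
\begin{equation}\label{eq:taylor}
  F(y) = F(\bmu) + D(\log y) + \Lambda(\log y) + o(\|\log y\|^2).
\end{equation}
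In particular $D \geq 0$.  Moreover, almost surely, $\bmu_n \to \bmu$
and $D_n \to D$ uniformly on~$S$, and every sequence $y_n \to \bmu$
satisfies
\begin{equation}\label{eq:taylor-n}
  F_n(y_n) = F_n(\bmu) + D_n(\log y_n) + \Lambda(\log y_n) + o(\|\log y_n\|^2).
\end{equation}
\end{lemma}
\begin{proof}
Let $e_r(w) = \sup_{t \leq r}\|q_{w,t} - \frac12\lambda_w\|_\infty$.
Dominated convergence gives $\int e_r\,d\mu \to 0$ as $r \to 0$, which
proves~\eqref{eq:taylor}.  Then $D \geq 0$ because $\bmu$
minimizes~$F$.

The strong law of large numbers holds for integrable random elements
of a separable Banach space \cite[Corollary~7.10]{LT91}.  Apply it in
the space of continuous functions on~$S$ to $\<X_i,\cdot\,\>$ and
to~$\lambda_{x_i}$, and in~$\RR$ to $e_{1/j}(x_i)$ for each large
integer~$j$.  This gives $D_n \to D$.  It also shows that the error
in~\eqref{eq:taylor-n} is at most $\bigl(\int e_{1/j}\,d\mu +
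o(1)\bigr)\|\log y_n\|^2$ for every such~$j$.  Finally, $\bmu_n \to
\bmu$ almost surely whenever closed balls are compact and $F$ is
finite with a unique minimizer \cite[Theorem~2.3]{BP03}.
\end{proof}

\section{Tangential collapse}\label{s:collapse}

\subsection{Definition of collapse}

\begin{defn}\label{d:collapse}
A \emph{tangential collapse} of~$\mu$ is a continuous homogeneous map
$\LL: T \to \RR^m$ such that
\begin{enumerate}
\item\label{i:mean}
$\int \LL\,d\hmu = 0$;
\item\label{i:injective}
$\LL$ is injective on~$\Cmu$; and
\item\label{i:pairing}
$\<W,U\> = \LL W \cdot \LL U$ for all $W \in \Rmu$ and $U \in \Cmu$.
\end{enumerate}
It is \emph{full} if (\ref{i:injective}) and~(\ref{i:pairing}) hold
with $\Emu$ in place of~$\Cmu$.
\end{defn}

\begin{example}\label{e:tripod}
In \cite[Definition~2.13]{MMTd}, axiom~(\ref{i:pairing}) is imposed
for all $W \in T$.  That cannot always be achieved.  Let $\MM$ be
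three rays glued at their origins, which is the simplest open book.
Let $A$, $B$, $C$ be the unit vectors, and let $\mu = \frac12(\delta_A
+ \delta_B)$.  Then $\bmu$ is the origin, $\MM = T$, and $q_{w,t}
\equiv \frac12$.  So $\mu$ is localized, amenable, and immured, and
$\Cmu$ is the line through $A$ and~$B$.  Axiom~(\ref{i:pairing}) makes
$\LL A$ and $\LL B$ unit vectors with $\LL A \cdot \LL B = -1$, so
$\LL B = -\LL A$.  Allowing $W = C$ would then give $\LL C \cdot \LL A
= -1$ and $\LL C \cdot \LL B = -1$, which is impossible.
\end{example}

\subsection{Splitting the tangent cone}

Let $Y$ be the cone over~$\Theta$, and fix $u \in \Theta$.  For $W =
r\theta \in Y$ with $\alpha = \angle(u,\theta)$, define $W' \in
T_u\Theta$ to have length $r\sin\alpha$ and to point along the
geodesic from~$u$ to~$\theta$.  That geodesic is unique when $0 <
\alpha < \pi$, and $W' = 0$ in all other cases.

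\begin{lemma}\label{l:step}
The homogeneous map $W \mapsto W'$ has the following properties.
\begin{enumerate}
\item
$\<W,V\> \leq \<W,u\>\<V,u\> + \<W',V'\>$, with equality when $V = W$.
\item
Let $\nu$ be a measure on~$Y$ with finite first moment.  If
$\int\<W,V\>\,\nu(dW) \leq 0$ for all $V \in Y$, with equality for $V
= u$, then $\int\<W',\xi\>\,\nu(dW) \leq 0$ for all $\xi \in
T_u\Theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), equality when $V = W$ is clear.  Take $W,V \in \Theta$ at
distances $\alpha,\beta$ from~$u$ and at distance~$\sigma$ from each
other.  If $\alpha + \beta + \sigma \geq 2\pi$, then $\pi \geq \sigma
\geq 2\pi - \alpha - \beta \geq 0$, so
$$
  \cos\sigma \leq \cos\alpha\cos\beta - \sin\alpha\sin\beta
  \leq \cos\alpha\cos\beta + \<W',V'\>.
$$
Otherwise $\alpha,\beta,\sigma < \pi$.  If $\alpha\beta = 0$, the
claim is an equality.  If not, the comparison angle~$\omega$ at~$u$ on
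the unit sphere satisfies $\cos\sigma = \cos\alpha\cos\beta +
\sin\alpha\sin\beta\cos\omega$, and $\omega \geq \angle_u(W,V)$ by
Proposition~\ref{p:facts}(\ref{i:angle}).  This proves~(1).  It
follows that $W \mapsto (\<W,u\>,W')$ is $1$-Lipschitz into $\RR
\times T_u\Theta$.

For (2), let $\gamma$ be a unit-speed geodesic in~$\Theta$ that leaves
$u$ in the direction~$\xi$.  Then
$$
  \lim_{s \to 0^+}\tfrac1s\bigl(\<W,\gamma(s)\> - \<W,u\>\bigr) = \<W',\xi\>.
$$
For $0 < \angle(u,W) < \pi$ this is
Proposition~\ref{p:facts}(\ref{i:variation}).  In the remaining cases
both sides vanish, because cosine has derivative zero at $0$
and~$\pi$.  The quotients are bounded by $\|W\|$ and have nonpositive
$\nu$-integrals, so $\int\<W',\xi\>\,\nu(dW) \leq 0$ by dominated
convergence.  Multiples of such directions~$\xi$ are dense in
$T_u\Theta$.
\end{proof}

\begin{prop}[Splitting]\label{p:split}
There are an integer $m \leq d$, a cone~$Y$, and continuous
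homogeneous maps $\LL: T \to \RR^m$ and $T \ni V \mapsto V^\perp \in
Y$ such that
\begin{enumerate}
\item\label{i:ineq}
$\<W,V\> \leq \LL W \cdot \LL V + \<W^\perp,V^\perp\>$ for all $W,V
\in T$, with equality when $V = W$;
\item\label{i:drift}
$\int\LL\,d\hmu = 0$, and $\int\<W^\perp,\xi\>\,\hmu(dW) < 0$ for all
nonzero $\xi \in Y$; and
\item\label{i:equality}
if $U \in \Emu$, then $U^\perp = 0$ and $\<W,U\> = \LL W \cdot \LL U$
for all $W \in \Rmu$.
\end{enumerate}
\end{prop}
\begin{proof}
Start with $m = 0$, $Y = T$, and $V^\perp = V$.  Since $D \geq 0$,
conditions (\ref{i:ineq}) and~(\ref{i:drift}) hold with $\leq$ in
place of~$<$.  Suppose that some unit vector $u \in Y$ has
$\int\<W^\perp,u\>\,\hmu(dW) = 0$.  Append the coordinate
$\<V^\perp,u\>$ to $\LL V$, and replace $V^\perp$ by $(V^\perp)'$.  By
Lemma~\ref{l:step}, the same conditions still hold.  The $m$th such
step selects a point in an $m$-fold iterated space of directions
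of~$\MM$, so $m \leq d$ by Proposition~\ref{p:facts}(\ref{i:kleiner}).
The process therefore stops, and then (\ref{i:drift}) holds as stated.

For $U \in \Emu$, integrating~(\ref{i:ineq}) gives $0 = -D(U) \leq
\int\<W^\perp,U^\perp\>\,\hmu(dW)$, so $U^\perp = 0$
by~(\ref{i:drift}).  Now $W \mapsto \LL W \cdot \LL U - \<W,U\>$ is
continuous, homogeneous, and nonnegative, with $\hmu$-integral zero.
Hence it vanishes on~$\Rmu$.
\end{proof}

The map $\LL$ in Proposition~\ref{p:split} is a full collapse except
perhaps for injectivity.  No later proof uses injectivity, but it is
easily arranged.

\begin{cor}\label{c:collapse}
A full tangential collapse of~$\mu$ exists.
\end{cor}
\begin{proof}
The space $S$ is homeomorphic to a compact subset of~$\MM$, so it has
dimension at most~$d$.  By the Menger--N\"obeling theorem
\cite[Chapter~V]{HW41}, there is a topological embedding $\iota: S \to
\RR^{2d+1}$.  Append to the map~$\LL$ of Proposition~\ref{p:split} the
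continuous homogeneous map $\psi(r\theta) =
\dd(r\theta,\Rmu)\,(1,\iota(\theta))$.  As $\psi$ vanishes on~$\Rmu$,
only injectivity on~$\Emu$ needs checking.  Suppose $U,V \in \Emu$
have the same image.  Then $\|U\| = \|\LL U\| = \|V\|$.  If $U \in
\Rmu$, then $\<U,V\> = \LL U \cdot \LL V = \|U\|^2$, so $U = V$.
Otherwise $\psi(U) = \psi(V) \neq 0$, so $U$ and~$V$ have the same
direction, and again $U = V$.
\end{proof}

\begin{defn}
A measure is \emph{sampled from} a subset of~$T$ if it is a finite sum
$\Delta = \sum_i a_i\delta_{W_i}$ with $a_i \geq 0$ and all $W_i$ in
that subset.  Set $\<\Delta,V\> = \sum_i a_i\<W_i,V\>$ and $\LL\Delta
= \sum_i a_i\LL W_i$.
\end{defn}

\begin{lemma}\label{l:span}
For any collapse~$\LL$, the vectors $\LL\Delta$ with $\Delta$ sampled
from~$\Rmu$ form a linear subspace $\RR^\ell \subseteq \RR^m$, which
is the support of $\cN(0,\Sigma)$.
\end{lemma}
\begin{proof}
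These vectors form a convex cone with the same span as
$\LL(\supp\hmu)$.  A linear functional that is nonnegative on this
cone vanishes on it, because $\int\LL\,d\hmu = 0$.  So the cone equals
its span.  That span is the range of~$\Sigma$, since $v \cdot \Sigma v
= \int(v \cdot \LL W)^2\,\hmu(dW)$.
\end{proof}

\section{Escape vectors and distortion}\label{s:escape}

\subsection{Minimizing over the escape cone}

By Lemma~\ref{l:sum}, the functions $\<\Delta,\cdot\,\>$ are concave
on~$T$ and $D$ is convex.  Since $D \geq 0$, the closed cone $\Emu$ is
convex.  Let $\cG$ be the set of continuous homogeneous concave
functions $\Emu \to \RR$.

\begin{lemma}\label{l:h}
The function $\Lambda$ is positive on $\Emu \setminus \{0\}$.  For
each $g \in \cG$, the function $\Lambda - g$ has a unique minimizer
$h(g)$ on~$\Emu$.  Moreover, $h(rg) = r\,h(g)$ for $r \geq 0$, and for
$g_1,g_2 \in \cG$ with $U_i = h(g_i)$,
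\begin{equation}\label{eq:stable}
  4c\,\dd(U_1,U_2)^2 \leq (g_1 - g_2)(U_1) - (g_1 - g_2)(U_2).
\end{equation}
\end{lemma}
\begin{proof}
Let $U,V \in \Emu$ have midpoint~$M$, and let $z_t$ be the midpoint of
$\exp tU$ and $\exp tV$.  By Lemma~\ref{l:local}(1), the vector
$\frac1t\log z_t$ is within $\frac12\dd(U,V) + o(1)$ of both $U$
and~$V$.  So it tends to~$M$, by~\eqref{eq:mid}.
Insert~\eqref{eq:taylor} into
Definition~\ref{d:amenable}(\ref{i:convex}), using $D(U) = D(V) = 0
\leq D(\log z_t)$.  Dividing by~$t^2$ and letting $t \to 0$ gives
$$
  \Lambda(M) \leq \tfrac12\Lambda(U) + \tfrac12\Lambda(V) - c\,\dd(U,V)^2.
$$
Taking $V = 0$ shows that $\Lambda(U) \geq 4c\|U\|^2$, so $J = \Lambda
- g$ attains its minimum on~$\Emu$.  The displayed inequality also
holds for~$J$.  If $U$ is a minimizer, then $J(U) \leq J(M)$, whence
$$
  J(V) - J(U) \geq 2c\,\dd(U,V)^2 \quad\text{for all } V \in \Emu.
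$$
This proves uniqueness.  Adding the instances for $g_1$ and~$g_2$
proves~\eqref{eq:stable}.  Homogeneity of~$h$ follows from
$\Lambda(rU) = r^2\Lambda(U)$.
\end{proof}

\subsection{Convergence of minimizers}

\begin{prop}\label{p:argmin}
Fix $g \in \cG$, set $U = h(g)$, and fix positive numbers $t_k \to 0$.
Let $f_k$ be functions on a neighborhood of~$\bmu$, and let $L_k$ be
homogeneous functions on~$T$, such that
\begin{enumerate}
\item\label{i:expand}
$f_k(y_k) = f_k(\bmu) + L_k(\log y_k) + \Lambda(\log y_k) + o(\|\log
y_k\|^2 + t_k^2)$ whenever $y_k \to \bmu$;
\item\label{i:uniform}
$L_k \to D$ uniformly on~$S$; and
\item\label{i:liminf}
$L_k(U)/t_k \to -g(U)$, and $\liminf L_k(V_k)/t_k \geq -g(V)$ whenever
$V_k \to V \in \Emu$.
\end{enumerate}
If $y_k \to \bmu$ and $f_k(y_k) \leq f_k(\exp t_kU)$ for all
large~$k$, then $\frac1{t_k}\log y_k \to U$.
\end{prop}
\begin{proof}
Put $s_k = \|\log y_k\| + t_k$, $V_k = \frac1{s_k}\log y_k$, and
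$\tau_k = t_k/s_k$.  By compactness, it suffices to treat a
subsequence along which $V_k \to V$ and $\tau_k \to \tau$.  Note that
$\|V\| + \tau = 1$.  Expanding both sides of $f_k(y_k) \leq f_k(\exp
t_kU)$ and dividing by~$s_k^2$ gives
$$
  \frac{L_k(V_k)}{s_k} + \Lambda(V_k)
  \leq \tau_k^2\bigl(\Lambda(U) - g(U)\bigr) + o(1).
$$
Multiplying by $s_k \to 0$ and using~(\ref{i:uniform}) shows that
$D(V) \leq 0$, so $V \in \Emu$.  Since $1/s_k = \tau_k/t_k$,
condition~(\ref{i:liminf}) now yields
$$
  \Lambda(V) - \tau g(V) \leq \tau^2\bigl(\Lambda(U) - g(U)\bigr).
$$
If $\tau = 0$, then $\|V\| = 1$ and $\Lambda(V) \leq 0$, contrary to
Lemma~\ref{l:h}.  So $\tau > 0$, and $V/\tau$ minimizes $\Lambda - g$
on~$\Emu$.  Hence $\frac1{t_k}\log y_k = V_k/\tau_k \to V/\tau = U$.
\end{proof}

\subsection{Escape and distortion}

The following are \cite[Definitions~4.9 and~6.19]{MMTd}.

\begin{defn}\label{d:escape}
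For $\Delta = \sum_i a_i\delta_{W_i}$ sampled from~$T$, choose $r > 0$
with all $r\|W_i\| \leq \ve$, and set $\delta = \sum_i a_i\delta_{\exp
rW_i}$.  The \emph{escape vector} of~$\Delta$ is
$$
  \ev(\Delta) = \frac1r\lim_{t \to 0^+}\frac1t\log\bigl(\,\overline{\mu + t\delta}\,\bigr).
$$
The \emph{distortion map} $\HH: \RR^\ell \to T$ of a collapse~$\LL$
sends $v$ to $\ev(\Delta)$, where $\Delta$ is any measure sampled
from~$\Rmu$ with $\LL\Delta = v$.
\end{defn}

\begin{cor}\label{c:escape}
For every choice of $r$ and of the Fr\'echet means in
Definition~\ref{d:escape}, the limit exists and $\ev(\Delta) =
h(\<\Delta,\cdot\,\>)$.
\end{cor}
\begin{proof}
Let $t_k \to 0$, and let $y_k$ minimize $f_k = F + t_kF_\delta$, where
$F_\delta \geq 0$ is the Fr\'echet function of~$\delta$.  Then $F(y_k)
\leq F(\bmu) + t_kF_\delta(\bmu)$.  As $F$ has compact sublevel sets
and a unique minimizer, $y_k \to \bmu$.  Apply
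Proposition~\ref{p:argmin} with $g = r\<\Delta,\cdot\,\>$ and $L_k = D
- t_kr\<\Delta,\cdot\,\>$.  Condition~(\ref{i:expand}) follows
from~\eqref{eq:taylor} and Lemma~\ref{l:local}(2).
Condition~(\ref{i:uniform}) is clear, and (\ref{i:liminf}) holds
because $D \geq 0$ with equality on~$\Emu$.  Finally, $h(g) =
r\,h(\<\Delta,\cdot\,\>)$.
\end{proof}

\begin{lemma}\label{l:distortion}
Fix a collapse~$\LL$.  Assume that $\LL$ is full, or that
$\ev(\Delta) \in \Cmu$ for all $\Delta$ sampled from~$\Rmu$.  Then
$\HH$ is well defined and continuous.
\end{lemma}
\begin{proof}
Let $\Delta_1,\Delta_2$ be sampled from~$\Rmu$, with $v_i =
\LL\Delta_i$ and $U_i = \ev(\Delta_i)$.  Under either assumption,
$\<\Delta_i,U_j\> = v_i \cdot \LL U_j$.  With $b = \max_S\|\LL\|$,
inequality~\eqref{eq:stable} gives
$$
  4c\,\dd(U_1,U_2)^2
  \leq (v_1 - v_2) \cdot (\LL U_1 - \LL U_2)
  \leq b\|v_1 - v_2\|\bigl(\|U_1\| + \|U_2\|\bigr).
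$$
So $v_1 = v_2$ implies $U_1 = U_2$.  Taking $\Delta_2 = 0$ shows that
$4c\|\HH(v)\| \leq b\|v\|$, and then the display gives continuity.
\end{proof}

\section{Geometric central limit theorems}\label{s:CLT}

\subsection{CLT by perturbation}

The rescaled sample mean is asymptotically the escape vector of the
rescaled sample.

\begin{thm}\label{t:linearize}
Let $\Delta_n = n^{-1/2}\sum_{i=1}^n\delta_{X_i}$.  Then
$\dd\bigl(\sqrt n\log\bmu_n,\,\ev(\Delta_n)\bigr) \to 0$ in
probability.
\end{thm}
\begin{proof}
Take $\LL$ from Proposition~\ref{p:split}.  Lemmas~\ref{l:span}
and~\ref{l:distortion} apply to it as to a full collapse, since they
do not use injectivity.  Let $N_n = \LL\Delta_n$, and let $K_n$ be
given by Lemma~\ref{l:random-sum} for $X_1^\perp,\dots,X_n^\perp$.
Both $\EE\|N_n\|^2$ and $\EE K_n^2$ are at most $\EE\|X_1\|^2$.  Almost
surely all $X_i$ lie in $\supp\hmu$, and then
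Proposition~\ref{p:split} gives
\begin{equation}\label{eq:key}
  \sqrt n\,D_n(V) \geq -N_n \cdot \LL V - K_n\|V^\perp\|
  \quad\text{for all } V \in T,
\end{equation}
with equality and $V^\perp = 0$ for $V \in \Emu$.

Fix an outcome for which this and Lemma~\ref{l:taylor} hold.  Consider
a subsequence along which $K_n$ is bounded and $N_n \to v \in
\RR^\ell$.  By Lemma~\ref{l:span}, $v = \LL\Delta$ for some $\Delta$
sampled from~$\Rmu$.  So the function $g = v \cdot \LL =
\<\Delta,\cdot\,\>$ on~$\Emu$ lies in~$\cG$, and $h(g) = \HH(v)$.
Apply Proposition~\ref{p:argmin} along the subsequence, with $f_n =
F_n$, $L_n = D_n$, and $t_n = n^{-1/2}$.  Conditions (\ref{i:expand})
and~(\ref{i:uniform}) are Lemma~\ref{l:taylor}.
Condition~(\ref{i:liminf}) follows from~\eqref{eq:key}, because $V_n
\to V \in \Emu$ implies $V_n^\perp \to 0$.  Hence $\sqrt n\log\bmu_n
\to \HH(v)$.  Also $\ev(\Delta_n) = \HH(N_n) \to \HH(v)$, by
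continuity of~$\HH$.

It follows that for each fixed~$a$, the distance in the theorem,
multiplied by the indicator of the event $\|N_n\| + K_n \leq a$, tends
to~$0$ almost surely.  The complementary event has probability at most
$4\EE\|X_1\|^2/a^2$, uniformly in~$n$.  Let $a \to \infty$.
\end{proof}

\subsection{CLT by collapse and distortion}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Part~(1) is Corollary~\ref{c:collapse}.  For part~(2), let $\LL$ be
any collapse to which Lemma~\ref{l:distortion} applies.  The vectors
$\LL X_i$ are centered and square integrable, so $\LL\Delta_n$
converges in law to $\cN(0,\Sigma)$ by the CLT in~$\RR^m$.  Since
$\HH$ is continuous, $\ev(\Delta_n) = \HH(\LL\Delta_n)$ converges in
law to $\HH_\sharp\cN(0,\Sigma)$.  So does $\sqrt n\log\bmu_n$, by
Theorem~\ref{t:linearize}.  This settles the case of full collapses.

It remains to show that Lemma~\ref{l:distortion} applies to every
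collapse when $\mu$ is immured.  Let $\HH$ be the distortion map of a
full collapse.  Almost surely, $\sqrt n\log\bmu_n$ lies in the closed
cone $\hull\mu$ for all large~$n$.  By the case just proved, the
closed set $\HH^{-1}(\hull\mu)$ has probability~$1$ under
$\cN(0,\Sigma)$, so it is all of~$\RR^\ell$ by Lemma~\ref{l:span}.
Thus $\ev(\Delta) = \HH(\LL\Delta) \in \Emu \cap \hull\mu = \Cmu$ for
every $\Delta$ sampled from~$\Rmu$.
\end{proof}

\subsection{Other forms of the limit}\label{b:other}

A \emph{Gaussian mass} is a random measure~$\Gamma$ sampled
from~$\Rmu$ with $\LL\Gamma \sim \cN(0,\Sigma)$.  As $\ev(\Gamma) =
\HH(\LL\Gamma)$, the limit in Theorem~\ref{t:main} is the law of
$\ev(\Gamma)$.  This is \cite[Theorem~2]{MMTd}.  It is also
\cite[Theorem~3]{MMTd}, where $\ev$ is viewed as a directional
derivative of the barycenter map.  The last form is
\cite[Theorem~4]{MMTd}, which is the second assertion below.  The
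first assertion is \cite[Conjecture~6.39]{MMTd}.

\begin{cor}
Let $G$ be a continuous homogeneous centered Gaussian field on~$T$
with the covariance of $\<X_1,\cdot\,\>$.  Let $V_t$ minimize $F(\exp
V) - tG(V)$ over $\|V\| \leq \ve$.  As $t \to 0^+$, the vector $V_t/t$
converges almost surely, and its limit has the law in
Theorem~\ref{t:main}.  If $\mu$ is immured, the same holds when $V$ is
also restricted to~$\Cmu$.
\end{cor}
\begin{proof}
Take a full collapse~$\LL$ and $N \sim \cN(0,\Sigma)$.  On~$\Emu$, the
continuous Gaussian fields $G$ and $N \cdot \LL$ have the same
covariance, and hence the same law.  So $g = G|_{\Emu}$ lies almost
surely in the finite-dimensional space $\{v \cdot \LL \mid v \in
\RR^\ell\} \subseteq \cG$, and $h(g)$ has the law of~$\HH(N)$.  Since
$F(\exp V_t) \leq F(\bmu) + O(t)$, it follows that $V_t \to 0$.
Proposition~\ref{p:argmin}, with $f_k = F - t_kG \circ \log$ and $L_k
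= D - t_kG$, gives $V_t/t \to h(g)$.  If $\mu$ is immured, then $h(g)
\in \Cmu$ by the proof of Theorem~\ref{t:main}, so the proposition
also applies to the restricted minimizers.
\end{proof}

\end{document}
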